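\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{{\mathcal T}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Hs}{{\mathbb H}^3}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\tube}{{\mathbb T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sys}{\operatorname{sys}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\eproof{$\Box$ \medskip}

\begin{document}

\title{Distance to the boundary of a Bers slice and an application to the hyperconvexity of Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the distance to the boundary of a Bers slice decays at most exponentially in the Teichm\"uller distance, at a rate that is at most linear in the genus. It follows that the Bers embedding of Teichm\"uller space has positive hyperconvexity index, as conjectured by B.-Y.~Chen.
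\end{abstract}

\section{Introduction}
Let $S$ be a closed oriented surface of genus $g\ge 2$ and $\T$ its Teichm\"uller space, with Teichm\"uller distance $d_T$. Two points $X,Y\in\T$ are simultaneously uniformized by a quasi-Fuchsian manifold $M(X,Y)$. If $X$ is held fixed, the Schwarzian of the induced projective structure on $X$ is a holomorphic function $\Phi(Y)$ with values in the space $Q(X)\cong\CC^{3g-3}$ of holomorphic quadratic differentials. This is the {\em Bers embedding}, and its image is a bounded domain $B_X$, the {\em Bers slice}. Let $\delta(Y)$ be the distance from $\Phi(Y)$ to $\partial B_X$ in the $L^2$-norm. Our purpose is to estimate how fast $\delta(Y)$ can tend to zero.

\begin{theorem}\label{main}
There is a universal constant $A\ge1$ with the following property. For every $g\ge 2$ and $X\in\T$ there is a $c_X>0$ such that
$$\delta(Y)\ge c_X\,e^{-Ag\,d_T(X,Y)}\qquad\mbox{for all } Y\in\T.$$
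\end{theorem}

Ahlfors and Weill \cite{AW} found an explicit ball in $B_X$ about the origin, and El Emam \cite{ElE} has given a lower bound for $\delta(Y)$ in terms of the Bers metric of the pair $(X,Y)$. For Teichm\"uller spaces of dimension one, an exponential bound follows from the Koebe distortion theorem. That theorem fails in several variables, and we know of no earlier exponential bound for a closed surface.

We will deduce Theorem \ref{main} from an estimate on the Jacobian of $\Phi$. Let $J(X,Y)$ be the modulus of the determinant of $2\,d\Phi$ at $Y$, measured with the Weil--Petersson norm on $T_Y\T$ and the $L^2$-norm on $Q(X)$. The factor $2$ makes $J(X,X)=1$.

\begin{theorem}\label{jacobian}
There is a universal constant $C$, and for each $X$ a constant $C_X$, such that
$$-\log J(X,Y)\le Cg\,d_T(X,Y)+C_X.$$
\end{theorem}

A formula of McIntyre and Teo \cite{MT} expresses $J$ in terms of the renormalized volume and the complex lengths of all closed geodesics in $M(X,Y)$. The long geodesics can be controlled by the volume of the convex core. The short ones cannot, and for them we prove the following.

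\begin{theorem}\label{short}
There are universal constants $\epsilon_1,C>0$, and for each $X$ a constant $C_X$, such that
$$\sum_{\ell(\gamma)<\epsilon_1}\log\frac1{\ell(\gamma)}\le Cg\,d_T(X,Y)+C_X,$$
where the sum is over the primitive closed geodesics of $M(X,Y)$ of length less than $\epsilon_1$.
\end{theorem}

It is easy to bound each term by $2d_T(X,Y)+C_X$. The difficulty is that the number of terms can also grow linearly with the distance. One should be able to extract a bound of this kind, with an unspecified function of $g$ in place of $Cg$, from the work of Minsky \cite{Min}, Brock--Canary--Minsky \cite{BCM} and Rafi \cite{Rafi}. Our proof does not use this theory.

\subsubsection*{Application to pluripotential theory}
A bounded domain $\Omega\subset\CC^n$ is {\em hyperconvex} if it has a continuous negative plurisubharmonic exhaustion $u$. Chen \cite{Chen} defined the {\em hyperconvexity index} $\alpha(\Omega)$ as the supremum of the exponents $\alpha$ for which $u$ can be chosen with $-u\le \mbox{const}\cdot\operatorname{dist}(\cdot,\partial\Omega)^\alpha$. He showed that a positive index gives good estimates on the Bergman kernel.

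Krushkal \cite{Kru} proved that $\T$ is hyperconvex and that its pluricomplex Green function with pole at $X$ is $\log\tanh d_T(X,\cdot)$. Another proof is due to Miyachi \cite{Miy}. These statements are biholomorphically invariant and give no rate of decay in terms of $\delta$. In the introduction to \cite{Chen}, Chen conjectured that Teichm\"uller space, as a bounded domain in $\CC^{3g-3}$, has positive index. We prove this for the standard bounded realization, the Bers embedding, with any basepoint.

\begin{theorem}\label{index}
For every $g\ge2$ and $X\in\T$,
$$\frac{2}{Ag}\le\alpha(B_X)\le\frac12.$$
Furthermore the function $\tanh d_T(X,\cdot)$ on $B_X$, extended by $1$ to the rest of $Q(X)$, is H\"older continuous with exponent $2/(Ag)$.
\end{theorem}

We do not know whether $\alpha(B_X)$ actually tends to zero with the genus. One consequence of the lower bound is immediate.

\begin{corollary}
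The Bergman kernel of $B_X$, with one variable fixed, lies in $L^p(B_X)$ for $2\le p<2+\frac{2}{3Ag^2}$.
\end{corollary}

{\bf Proof:} By \cite[Theorem 1.1]{Chen}, a bounded domain in $\CC^n$ of index $\alpha>0$ has this property for $2\le p<2+2\alpha/(2n-\alpha)$. Take $n=3g-3$ and apply Theorem \ref{index}. \eproof

\section{The derivative of the Bers embedding}
\subsubsection*{Preliminaries}
Throughout the paper $C$ and $c$ are universal positive constants and $C_X$ is a constant depending only on $X$, and so possibly on $g$. They may change from line to line. We write $T=d_T(X,Y)$, normalized so that the extremal dilatation is $e^{2T}$.

Let $M=M(X,Y)=\Hs/\Gamma$ and identify $\Gamma$ with $\pi_1(S)$. The domain of discontinuity has two components $\Omega_X$ and $\Omega_Y$. We suppress the change of orientation on $\Omega_X/\Gamma$. The hyperbolic metric on these domains is $\rho|dz|^2$, of curvature $-1$. The convex core of $M$ is $\cC$ and its $1$-neighborhood is $\cC_1$.

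A {\em curve} $\gamma$ is a primitive conjugacy class of $\Gamma$ up to inversion, which we identify with its closed geodesic in $M$. It has complex length $\cL_\gamma$, defined modulo $2\pi i$, and length $\ell(\gamma)=\Re\cL_\gamma$. Its hyperbolic lengths on $X$ and $Y$ are $\ell_X(\gamma)$ and $\ell_Y(\gamma)$. Quasiconformal distortion of moduli gives
\begin{equation}\label{wolpert}
\ell(\gamma)\ge e^{-2T}\ell_X(\gamma)\qquad\mbox{and}\qquad\ell_Y(\gamma)\ge e^{-2T}\ell_X(\gamma).
\end{equation}

Let $V_R$ be the renormalized volume of $M$, which vanishes when $X=Y$. Kojima and McShane \cite{KM}, following Schlenker \cite{Sch}, proved that $V_R\le 6\pi(g-1)T$ and that $\vol\cC-V_R$ is bounded above in terms of $g$. The volume of $\cC_1-\cC$ is bounded in terms of $g$ and the length of the bending lamination, and this length is bounded in terms of $g$ by Bridgeman \cite{Bri}. Hence
\begin{equation}\label{volume}
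V_R\le CgT\qquad\mbox{and}\qquad\vol\cC_1\le CgT+C_X.
\end{equation}

We represent tangent vectors at $Y$ by harmonic Beltrami differentials $\mu$, so the Weil--Petersson norm is $\|\mu\|_2$. The Teichm\"uller norm is written $\|\mu\|_T$. By Bers's formula \cite{Bers} the operator $K=-2\,d\Phi$ is given by
$$K\mu(z)=\frac{12}\pi\int_{\Omega_Y}\frac{\mu(w)}{(z-w)^4}\,d^2w,\qquad z\in\Omega_X,$$
and $J(X,Y)$ is the product of the singular values of $K$.

\subsubsection*{From the Jacobian to the boundary distance}
A lower bound on the Jacobian is useful because no singular value is large. The following bound is well known, and we do not need the best constant.

\begin{lemma}\label{schur}
$\|K\mu\|_2\le 48\|\mu\|_2$.
\end{lemma}

{\bf Proof:} Place $\infty$ in the limit set $\Lambda$ and let $k(z,w)=|z-w|^{-4}\rho(z)^{-1}\rho(w)^{-1}$. By the Koebe one-quarter theorem,
$$\int_{\Omega_Y}k(z,w)\rho(w)\,d^2w\le\frac{\pi}{\rho(z)\operatorname{dist}(z,\Lambda)^2}\le4\pi.$$
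The same holds with the two domains exchanged. The kernel $k$ is $\Gamma$-invariant, so Schur's test applies on the quotient surfaces and gives the bound. \eproof

{\bf Proof of Theorem \ref{main} assuming Theorem \ref{jacobian}:} By Lemma \ref{schur}, the least singular value of $K$ is at least $48^{-(3g-4)}J(X,Y)$. The mean value inequality on an embedded disk gives
$$\|\mu\|_T\le\|\mu\|_\infty\le C\left(1+\sys(Y)^{-1}\right)\|\mu\|_2.$$
Combining these with \eqref{wolpert} and Theorem \ref{jacobian}, we get a universal $A\ge1$ with
\begin{equation}\label{inverse}
\|\mu\|_T\le C_X\,e^{AgT}\|d\Phi(\mu)\|_2.
\end{equation}

Now move at unit speed along the segment from $\Phi(Y)$ to a nearest point of $\partial B_X$. For $0\le s<\delta(Y)$, let $T(s)$ be the Teichm\"uller distance from $X$ at time $s$. This function is locally Lipschitz, and by \eqref{inverse} the derivative of $e^{-AgT(s)}$ is at most $C_X$ in absolute value. Closed Teichm\"uller balls are compact, so $T(s)\to\infty$ as $s\to\delta(Y)$. Integrating gives $e^{-AgT(0)}\le C_X\delta(Y)$. \eproof

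\section{Estimating the Jacobian}
In this section we prove Theorem \ref{jacobian}, assuming Theorem \ref{short}. Define
$$f(q)=\prod_{m\ge2}(1-q^m),\qquad F(X,Y)=\prod_\gamma f\left(e^{-\cL_\gamma}\right)^2,\qquad Z(Y)=F(Y,Y).$$
The product is over curves and converges absolutely. The square appears because each curve corresponds to two conjugacy classes. Note that $Z(Y)$ is the value at $2$ of the Selberg zeta function of $Y$.

\begin{theorem}[McIntyre--Teo, \cite{MT}]\label{mt}
$$J(X,Y)^2=\frac{Z(X)Z(Y)}{|F(X,Y)|^2}\exp\left(-\frac{13}{3\pi}V_R\right).$$
\end{theorem}

In \cite{MT} this is the case $n=2$ of the main theorem. It says there that $\det\Delta_2(X)\det\Delta_2(Y)/\det KK^*$ is a constant multiple of $|F|^2\exp(-13{\sf S}/12\pi)$, where ${\sf S}$ is the classical Liouville action. To get the form above, use that $\det\Delta_2$ is a constant multiple of $Z$ \cite{DP} and that ${\sf S}+4V_R$ is constant \cite{TT}. The remaining constant is found by taking $X=Y$.

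Given \eqref{volume}, we need an upper bound for $|F(X,Y)|^2/Z(Y)$. There are three contributions:
\begin{itemize}
\item The curves that are not short contribute at most a multiple of $\vol\cC_1$ to its logarithm.
\item A curve that is short on $Y$ makes $Z(Y)$ exponentially small. This is cancelled by the same curve's factor in $F(X,Y)$.
\item After this cancellation, each curve that is short in $M$ contributes at most a multiple of $\log(1/\ell(\gamma))$.
\end{itemize}

We fix $\epsilon_0<1/e$ smaller than the Margulis constants in dimensions two and three. The $\epsilon$-thin part is the set of points on an essential loop of length less than $\epsilon$.

\subsection{Long geodesics}
The exponent $2$ in the next lemma is borderline, since the limit set can have dimension close to $2$. We sort the geodesics by the first point they visit in a suitably ordered net. This imitates the usual decomposition of the loop measure of a random walk \cite[Chapter 9]{LL}.

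\begin{lemma}\label{long}
For $0<\epsilon\le\epsilon_0$ there is a constant $C(\epsilon)$ such that every quasi-Fuchsian manifold satisfies
$$\sum_{\ell(\gamma)\ge\epsilon}e^{-2\ell(\gamma)}\le C(\epsilon)\vol\cC_1.$$
\end{lemma}

{\bf Proof:} In this proof constants may depend on $\epsilon$. Let $M'$ be the complement of the $\epsilon$-thin part. It is connected and non-compact, and every geodesic in the sum meets $M'\cap\cC$. Let $r=\epsilon/4$ and take a maximal $r$-separated set $\{p_1,\dots,p_N\}$ in $M'\cap\cC$. Then $N\le C\vol\cC_1$.

Every point of $M'\cap\cC$ is joined to $\partial\cC$ by a path in $M'\cap\cC$. We can therefore order the net so that each $p_j$ is within $2r$ of an earlier point or of $\partial\cC$. In the first case let $q_j$ be that earlier point. In the second let $q_j$ be a point at distance $2r$ from $\cC$ with $d(p_j,q_j)\le4r$. Assign each geodesic in the sum to the least $j$ for which it passes within $r$ of $p_j$. A geodesic assigned to $j$ does not pass within $r$ of $q_j$. It is enough to bound the sum over the geodesics assigned to a single $j$.

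Choose lifts $p,q\in\Hs$ of $p_j,q_j$ with $d(p,q)\le4r$. Represent each of these geodesics by one element $h\in\Gamma$ whose axis passes within $r$ of $p$. Then $|d(p,hq)-\ell(h)|\le6r$, so the rays from $p$ that meet the ball $B(hq,r/2)$ have visual measure at least $ce^{-2\ell(h)}$. We will show that each ray meets a bounded number of these balls, which proves the lemma.

Suppose that a ray meets $B(hq,r/2)$ at $z$ and $B(h'q,r/2)$ at $z'$, where $\ell(h)\ge k$ and $\ell(h')\ge\ell(h)+k$. Both $p$ and $z'$ are within $6r$ of the axis of $h'$. If $k$ is large then $z$ lies on $[p,z']$ at distance at least $k-C$ from both ends, so $z$ is within $Ce^{-k}$ of that axis. Fix $k$ so that this is less than $r/2$. Then the axis of $h'$ passes within $r$ of $hq$, which is impossible.

So for a given ray the lengths $\ell(h)$ lie in two intervals of length $k$, and the points $hp$ lie in two balls of bounded radius. The orbit of $p$ is $\epsilon$-separated, so there are boundedly many of them. \eproof

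\subsection{Short geodesics}
\begin{lemma}\label{eta}
If $0<\ell=\Re\cL\le1$ then
$$2\log\left|f\left(e^{-\cL}\right)\right|\le3\log\frac1\ell-\frac{\pi^2}3\Re\frac1\cL+C\qquad\mbox{and}\qquad-\log f\left(e^{-\ell}\right)\le\frac{\pi^2}{6\ell}.$$
\end{lemma}

{\bf Proof:} Let $\tau=i\cL/2\pi$ and $y=\Im(-1/\tau)=2\pi\Re(1/\cL)$. In terms of the Dedekind function,
$$\left|f\left(e^{-\cL}\right)\right|^2=e^{\ell/12}\,\frac{|\eta(\tau)|^2}{|1-e^{-\cL}|^2}\le C\ell^{-2}|\eta(\tau)|^2.$$
For the first inequality it suffices to show that $|\eta(\tau)|^2\le C\ell^{-1}e^{-\pi y/6}$. When $y\ge1$ this follows from $|\eta(\tau)|^2=|\eta(-1/\tau)|^2/|\tau|$. When $y<1$ it follows from the boundedness of the modular invariant function $(\Im\tau)^{1/2}|\eta(\tau)|^2$. For the second inequality,
$$-\log f\left(e^{-\ell}\right)\le-\sum_{m\ge1}\log\left(1-e^{-m\ell}\right)=\sum_{k\ge1}\frac1{k(e^{k\ell}-1)}\le\frac{\pi^2}{6\ell}.$$
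\eproof

We will also use Bers's inequality \cite{Bers70} in its complex form: for a suitable branch of $\cL_\gamma$,
\begin{equation}\label{bers}
\frac1{\ell(\gamma)}\ge\Re\frac1{\cL_\gamma}\ge\frac1{2\ell_Y(\gamma)}.
\end{equation}
Indeed, the annular cover of $Y$ has modulus $\pi/\ell_Y(\gamma)$ and embeds in the torus $\CC/\langle2\pi i,\cL_\gamma\rangle$. Choose the branch so that its core is in the class $\cL_\gamma$. An annulus in this class has modulus at most $2\pi\Re(1/\cL_\gamma)$.

\subsection{Proof of Theorem \ref{jacobian}}
We may assume that $\epsilon_1\le\epsilon_0$. Write $\log(|F(X,Y)|^2/Z(Y))=2\sum_\gamma u_\gamma$, where
$$u_\gamma=2\log\left|f\left(e^{-\cL_\gamma}\right)\right|-\log f\left(e^{-\ell_Y(\gamma)}\right).$$

Suppose that $\ell_Y(\gamma)<\epsilon_1/2$. By \eqref{bers} we have $\ell(\gamma)<\epsilon_1$ and
$$\frac{\pi^2}3\Re\frac1{\cL_\gamma}\ge\frac{\pi^2}{6\ell_Y(\gamma)}.$$
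Lemma \ref{eta} then gives $u_\gamma\le C\log(1/\ell(\gamma))$.

For any other curve the second term of $u_\gamma$ is at most $Ce^{-2\ell_Y(\gamma)}$. The first term is at most $Ce^{-2\ell(\gamma)}$ if $\ell(\gamma)\ge\epsilon_1$, and by Lemma \ref{eta} it is at most $C\log(1/\ell(\gamma))$ otherwise. Therefore
$$\sum_\gamma u_\gamma\le C\sum_{\ell(\gamma)<\epsilon_1}\log\frac1{\ell(\gamma)}+C\sum_{\ell(\gamma)\ge\epsilon_1}e^{-2\ell(\gamma)}+C\sum_{\ell_Y(\gamma)\ge\epsilon_1/2}e^{-2\ell_Y(\gamma)}.$$
The first sum is at most $CgT+C_X$ by Theorem \ref{short}. The second satisfies the same bound by Lemma \ref{long} and \eqref{volume}. The third is at most $Cg$, by Lemma \ref{long} applied to the Fuchsian manifold $M(Y,Y)$. Since $Z(X)$ does not depend on $Y$, the theorem follows from Theorem \ref{mt} and \eqref{volume}. \eproof

\section{Depth of Margulis tubes}
We now prove Theorem \ref{short}, after restating it in terms of tubes. If $\ell(\beta)<\epsilon_0$, let $\tube_\beta$ be the component of the $\epsilon_0$-thin part of $M$ that contains $\beta$. For other curves let $\tube_\beta$ be empty. A non-empty tube is an open neighborhood of $\beta$ of some radius $R_\beta$. The lifts of the tubes to $\Hs$ are convex and pairwise disjoint, and (see \cite{BM})
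\begin{equation}\label{radius}
\frac12\log\frac1{\ell(\beta)}-C\le R_\beta\le\log\frac1{\ell(\beta)}+C.
\end{equation}
By \eqref{wolpert}, every radius is at most some $R_{\max}\le2T+C_X$. We write $t^+=\max(t,0)$.

\begin{theorem}\label{tubes}
There is a universal constant $C_0$ such that
$$\sum_\beta(R_\beta-C_0)^+\le CgT+C_X.$$
\end{theorem}

{\bf Proof of Theorem \ref{short} assuming Theorem \ref{tubes}:} By \eqref{radius} we can choose $\epsilon_1\le\epsilon_0$ so that $\ell(\beta)<\epsilon_1$ implies $\log(1/\ell(\beta))\le4(R_\beta-C_0)$. \eproof

The proof of Theorem \ref{tubes} goes as follows.
\begin{itemize}
\item We define the {\em total depth} to which a set penetrates the tubes. Adding the third side of a triangle to the other two increases it by a bounded amount, however many tubes that side meets.
\item We follow a Teichm\"uller geodesic from $Y$ to a point near $X$ and build a set $E$ of segments, using $Cg$ triangles per unit of time. Twisting about a short curve is postponed until its collar is narrow again, and is then done by repeated doubling.
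\item The set $E$ is the $1$-skeleton of a coarse homotopy between the two boundary components of $\cC$. It must therefore come close to the core of each tube.
\end{itemize}
Interpolating through the convex core by straightened surfaces is the method of Brock's upper bound on volume \cite{Bro}. Bounding the radius of a tube by a count of triangles goes back to White \cite{Whi}. Performing many twists at logarithmic cost is familiar from the algorithm of Agol, Hass and Thurston \cite{AHT}.

\subsection{Total depth}
Let $E\subset\Hs$ be closed and $\Gamma$-invariant, and let $d(E,\beta)$ be the distance in $M$ from $E/\Gamma$ to $\beta$. The {\em total depth} of $E$ is
$$D(E)=\sum_\beta\left(R_\beta-1-d(E,\beta)\right)^+.$$
We say that a set can be {\em added to $E$ at cost $k$} if it is contained in a closed invariant set $E'\supset E$ with $D(E')\le D(E)+k$.

\begin{lemma}\label{cost}
\begin{enumerate}
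\item A segment of length $l$ can be added at cost $l+2R_{\max}$.
\item If $E$ contains a chain of $k$ segments from $a$ to $b$, then $[a,b]$ can be added at cost $Ck$.
\item If $h\in\Gamma$ and $[y,hy]\subset E$, then $[y,h^ky]$ can be added at cost $C\log(2+|k|)$.
\end{enumerate}
\end{lemma}

{\bf Proof:} At most two lifts of tubes contain an endpoint of a given segment. In any other lift, the depth that the segment reaches is less than the length it spends there. This gives (1).

For (2) it is enough to take $k=2$. Let $\sigma$ be the third side of the triangle, parameterized by arc length, and let $\sigma(s_0)$ be its point on the incircle. Then $\sigma(s)$ is within $Ce^{-|s-s_0|}$ of the other two sides, and hence of $E$. Add the orbit of $\sigma$ to $E$. For each $\beta$ whose term increases, choose $s_\beta$ so that the image of $\sigma(s_\beta)$ in $M$ is as close as possible to $\beta$. The term increases by at most $Ce^{-|s_\beta-s_0|}$. The open unit ball about $\sigma(s_\beta)$ lies in a lift of $\tube_\beta$, so the numbers $s_\beta$ are $2$-separated. Thus the sum of the increases is bounded.

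For (3), we may assume that $k>0$. Use (2) to add $[y,h^{2^j}y]$ successively for $2^j\le k$, and then use the binary expansion of $k$. \eproof

Recall that the segment joining the ends of a chain of $k$ segments lies within $C\log(2+k)$ of the chain. For chains that follow the orbit of a single element, the logarithm is only needed near that element's own tube.

\begin{lemma}\label{orbit}
Suppose that $h$ represents the curve $\gamma$ and that $[y,hy]\subset E$. Then $[y,h^ky]$ lies within $C\log(2+|k|)$ of $E$. It also lies within $C$ of the union of $E$ and the preimage of $\tube_\gamma$.
\end{lemma}

{\bf Proof:} Only the second statement needs proof. Let $y_0$ be the projection of $y$ to the axis of $h$. Quadrilaterals are thin, so up to a power of $h$ each point of $[y,h^ky]$ is within $C$ of a point $z\in[y,y_0]\cup[y_0,hy_0]$. Let $z'=z$ if $z\in[y,y_0]$ and $z'=y_0$ otherwise. In both cases $z\in[z',hz']$.

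If $d(z',hz')<\epsilon_0$ then $z$ lies in a lift of $\tube_\gamma$, by convexity. Suppose that $d(z',hz')\ge\epsilon_0$. The points $z'$ and $hz'$ are the projections of $y$ and $hy$ to a closed convex set, namely the set of points no farther from the axis than $z'$. When two such projections are at least $\epsilon_0$ apart, the segment between them lies within $C$ of the segment between the original points. So $z$ is within $C$ of $[y,hy]$. \eproof

\subsection{Nets along a Teichm\"uller geodesic}
Fix a point $X'\in\T$, independent of $Y$, whose systole is at least $1$. For example, take a cover of the Bolza surface. Cut the Teichm\"uller geodesic from $Y$ to $X'$ into $n\le T+C_X$ arcs of length at most $1$. By Douady and Earle \cite{DE}, there is a universal $L\ge2$ such that consecutive surfaces are related by an $L$-bilipschitz map respecting the markings. Pulling back, we get $\Gamma$-invariant hyperbolic metrics $d_0,\dots,d_n$ on $\tilde S=\Omega_Y$. Consecutive ones are $L$-bilipschitz, $d_0$ is the Poincar\'e metric, and the quotient of $d_n$ is $X'$. We call the index $i$ a {\em stage} and write $\ell_i(\gamma)$ for length at stage $i$.

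Let $\epsilon=\epsilon_0/4L$. A curve $\gamma$ is {\em thin} at stage $i$ if $\ell_i(\gamma)<\epsilon$. At most $3g-3$ curves are thin at each stage, and none is thin at stage $n$. Each $h$ representing a thin curve has a {\em strip}
$$A_i(h)=\{p\in\tilde S\ |\ d_i(p,hp)<\epsilon\}.$$
Let $W_i$ be the complement of all the strips. By the Margulis lemma, distinct strips are a definite distance apart. If $p$ is at distance $s$ from the axis of $h$ then
\begin{equation}\label{displacement}
\sinh\frac{d_i(p,hp)}2=\sinh\frac{\ell_i(\gamma)}2\cosh s.
\end{equation}
This has the following consequences.
\begin{itemize}
\item The width of $A_i(h)$ differs from $2\log(1/\ell_i(\gamma))$ by at most $C$, and $h$ translates each boundary line by an arc length of at most $1$.
\item A point is a bounded distance from $W_i$ if and only if every non-trivial element moves it a definite distance. So a point that is a bounded distance from one of $W_i$ and $W_{i+1}$ is a bounded distance from the other.
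\end{itemize}

For each thin curve choose one strip $A_i(h)$ and a segment across it perpendicular to the axis, with endpoints $v^+$ and $v^-$. The $\Gamma$-translates of $(v^+,v^-)$ are the {\em crossing pairs}, and their points are the {\em marked points}. Thus the marked points of $A_i(h)$ are the points $h^kv^\pm$. Let $\cV_i\subset W_i$ consist of the marked points and the preimage of a maximal $\epsilon$-separated subset of $W_i/\Gamma$. It has at most $Cg$ orbits, and at most $C$ points in any ball of radius $3$.

We choose equivariant maps
$$P_i\colon\tilde S\to\cV_i\qquad\mbox{and}\qquad Q_i\colon\cV_{i+1}\to\cV_i$$
as follows. The map $P_i$ satisfies $d_i(p,P_ip)\le d_i(p,W_i)+1$ and sends each strip to its own marked points. The map $Q_i$ satisfies $d_i(v,Q_iv)\le C$, and it sends marked points of $A_{i+1}(h)$ to marked points of $A_i(h)$ whenever both strips exist. The last condition can be met because such a point $v$ has $\epsilon/L\le d_i(v,hv)\le L\epsilon$, so by \eqref{displacement} it is within $C$ of $\partial A_i(h)$.

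There is a universal constant $B$ that bounds the $d_i$-distance between the following points of $\cV_i$:
\begin{itemize}
\item[(a)] $Q_iv$ and $Q_iw$, when $d_{i+1}(v,w)\le3$;
\item[(b)] $Q_iv^+$ and $Q_iv^-$, when $(v^+,v^-)$ is a crossing pair at stage $i+1$ for a curve that is not thin at stage $i$;
\item[(c)] any two points of $P_i(U)\cup Q_iP_{i+1}(U)$, when $U$ is the $d_i$-ball of radius $1$ about a point $p$ with $d_i(p,W_i)\le1$ or $d_{i+1}(p,W_{i+1})\le1$.
\end{itemize}
For (b), note that the curve has $\ell_{i+1}\ge\epsilon/L$, so its strips have bounded width.

Call a thin curve {\em wide} at stage $i$ if its strips have width greater than $B$. We take $B$ large enough that a wide curve has $\ell_i<\epsilon/L$, and so is thin at the adjacent stages. A {\em run} of $\gamma$ is a maximal interval of stages at which it is wide. Let $m_i(\gamma)$ be the number of stages in the run containing $i$, or $0$ if $\gamma$ is not wide at stage $i$. Let $m(\gamma)$ be the number of all stages at which $\gamma$ is wide. A curve that is not wide has length at least $c$, and every run ends before stage $n$. Hence
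\begin{equation}\label{runs}
\ell_i(\gamma)\ge cL^{-m_i(\gamma)}\qquad\mbox{and}\qquad\sum_\gamma m(\gamma)\le3gn.
\end{equation}

The {\em basic pairs} at stage $i$ are the pairs in $\cV_i$ at distance at most $3$ and the crossing pairs of the curves that are not wide. At stage $0$ we also include the crossing pairs of the wide curves. At each stage there are at most $Cg$ orbits of basic pairs.

\begin{lemma}\label{chain}
Two points of $\cV_i$ with $d_i$-distance at most $B$ are joined by a chain of at most $C$ basic pairs.
\end{lemma}

{\bf Proof:} The geodesic between them meets a bounded number of strips and cannot cross a wide one. Where it enters and leaves a strip on the same side, replace that piece by an arc of the boundary. Where it crosses a strip, replace that piece by two boundary arcs and a crossing pair. These arcs have length bounded in terms of $B$. Subdivide the resulting paths in $W_i$ into arcs of length at most $1$ and apply $P_i$ to the division points. \eproof

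We now place the nets in $\Hs$. Let $r$ be the nearest point retraction from $\Omega_X\cup\Omega_Y$ onto the boundary of the convex hull of the limit set. It is $2$-Lipschitz for the Poincar\'e metric \cite{EMM}. Define equivariant maps $\lambda_i\colon\cV_i\to\Hs$ by
$$\lambda_0=r|_{\cV_0}\qquad\mbox{and}\qquad\lambda_{i+1}=\lambda_i\circ Q_i.$$
During a run, the images of the marked points of a strip stay in two fixed orbits of a cyclic group. The next lemma bounds how far these orbits slide past each other.

\begin{lemma}\label{offset}
Suppose that $h$ represents a curve $\gamma$ that is thin at stage $i$, and let $m=m_i(\gamma)$. Let $v,w$ be marked points of $A_i(h)$ with $d_i(v,w)\le C_1(m+1)$. Then there are a stage $s\le i$ and a crossing pair $(v^+,v^-)$ of $A_s(h)$, basic at stage $s$, such that
$$\lambda_i(v)=h^ay\qquad\mbox{and}\qquad\lambda_i(w)=h^by'$$
for some $y,y'\in\{\lambda_s(v^+),\lambda_s(v^-)\}$ and integers $a,b$ with $\log(2+|a-b|)\le C(m+1)$. Here $C$ depends only on $C_1$.
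\end{lemma}

{\bf Proof:} Let $s\le i$ be the last stage at which $\gamma$ is not wide, or $s=0$ if there is none. Then $i-s\le m$, the curve is thin at every stage from $s$ to $i$, and its crossing pairs at stage $s$ are basic. The maps $Q_{i-1},\dots,Q_s$ take $v$ and $w$ to marked points $h^av^\pm$ and $h^bv^\pm$ of $A_s(h)$, with independent signs. Each map takes a distance $t$ to a distance of at most $Lt+C$, so these points have $d_s$-distance at most $C^{m+1}$. Their projections to the axis are $|a-b|\ell_s(\gamma)$ apart, and $\ell_s(\gamma)\ge cL^{-2m}$ by \eqref{runs}. \eproof

\subsection{The set $E$}
The marked surface $X'$ does not depend on $Y$, so there is an equivariant $C_X$-Lipschitz homeomorphism $(\tilde S,d_n)\to\Omega_X$. Let $r'\colon\tilde S\to\Hs$ be its composition with $r$.

\begin{lemma}\label{skeleton}
There is a closed invariant set $E$ with $D(E)\le CgT+C_X$ that contains
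\begin{enumerate}
\item the segment $[\lambda_i(v),\lambda_i(w)]$ for every basic pair $(v,w)$ at every stage $i$;
\item the segments $[\lambda_n(v),r'(v)]$ for $v\in\cV_n$, and $[r'(p),r'(q)]$ for $d_n(p,q)\le2$.
\end{enumerate}
\end{lemma}

{\bf Proof:} We add the segments in (1) one stage at a time, starting from the empty set. Since $\ell_0\ge L^{-n}$ for all curves, the segments at stage $0$ have length at most $C(n+1)$. By Lemma \ref{cost}(1) their total cost is at most $Cg(n+1+R_{\max})$.

Suppose that the segments through stage $i$ have been added, and let $(v,w)$ be a basic pair at stage $i+1$. Its segment is $[\lambda_i(Q_iv),\lambda_i(Q_iw)]$. If the pair is as in (a) or (b), this can be added at cost $C$ by Lemmas \ref{chain} and \ref{cost}(2).

Otherwise $(v,w)$ is a crossing pair of a curve $\gamma$ that is thin at stage $i$ and not wide at stage $i+1$. Then $Q_iv$ and $Q_iw$ are marked points of a strip $A_i(h)$ at bounded distance. By Lemma \ref{offset} the segment has the form $[h^ay,h^by']$, where $[y,hy]$ and $[y,y']$ are already in $E$. By Lemma \ref{cost} it can be added at cost $C(m_i(\gamma)+1)$. A run is charged in this way only at the stage that follows it. So by \eqref{runs} the cost of stages $1$ to $n$ is at most $Cgn$.

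It remains to add the segments in (2) at cost $C_X$. Fix generators $h_1,\dots,h_{2g}$ of $\pi_1(S)$ and choose $v_0\in\cV_n$ with $d_n(v_0,h_jv_0)\le C_X$ for all $j$. Let $a=\lambda_n(v_0)$ and $b=r'(v_0)$. Then $d(b,h_jb)\le C_X$.

We claim that there is a ball $\mathcal B$ about $b$, of radius depending only on $X$, that meets one of the segments $[a,h_ja]$. If not, take a sequence of surfaces $Y$ for which all these segments leave every ball about $b$. Conjugate so that $b$ is constant and pass to a subsequence along which the $h_j$ converge and $a$ tends to a point $\xi$ at infinity. The limit of each $h_j$ fixes $\xi$. But the limiting representation of $\pi_1(S)$ is discrete and faithful \cite{Jor}, so it has no fixed point. This proves the claim.

Enlarge $\mathcal B$ so that it contains the image under $r'$ of the $d_n$-ball about $v_0$ of radius $\operatorname{diam}X'+2$. No lift of a tube is preserved by all the $h_j$, so the depth of $b$ in a tube is at most $\max_jd(b,h_jb)$. Hence every point of $\mathcal B$ has depth at most $C_X$. By comparing volumes, at most $C_X$ lifts of tubes contain a point of $\mathcal B$ at depth greater than $1$. So $\mathcal B$ can be added at cost $C_X$, and this supplies the segments $[r'(p),r'(q)]$.

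There are no strips at stage $n$, so points of $\cV_n$ at distance at most $C_X$ are joined by a chain of at most $C_X$ basic pairs. We can therefore add the segments $[a,h_ja]$ at cost $C_X$. One of them meets $\mathcal B$, so we can then add $[a,b]$. Finally, each orbit in $\cV_n$ has a point $v$ within $\operatorname{diam}X'$ of $v_0$. We add $[\lambda_n(v),r'(v)]$ using a chain that runs from $\lambda_n(v)$ to $a$, then to $b$, and then to $r'(v)$. \eproof

Define equivariant maps $\pi_i\colon\tilde S\to\Hs$ by
$$\pi_{-1}=r|_{\Omega_Y},\qquad\pi_i=\lambda_i\circ P_i\quad(0\le i\le n),\qquad\pi_{n+1}=r'.$$
Only the first and last are continuous, but the jumps of the others are controlled by $E$.

\begin{lemma}\label{jumps}
Let $-1\le i\le n$. Every $p\in\tilde S$ has a neighborhood $U$ such that each segment with endpoints in $\pi_i(U)\cup\pi_{i+1}(U)$ satisfies one of the following.
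\begin{enumerate}
\item It lies within $C$ of $E$.
\item For some curve $\gamma$, it lies within $C(m(\gamma)+1)$ of $E$, and also within $C$ of the union of $E$ and the preimage of $\tube_\gamma$.
\item It lies in the preimage of $\tube_\gamma$ for some $\gamma$ that is thin at stage $0$.
\end{enumerate}
\end{lemma}

{\bf Proof:} We take $U$ to be small in all the metrics.

First let $i=-1$. If $d_0(p,W_0)\le1$ then all the endpoints are within $C$ of $\pi_0(p)\in E$, and (1) holds. Otherwise $U$ lies in a strip $A_0(h)$. Since $r$ is $2$-Lipschitz, $h$ moves all the endpoints a distance of at most $2\epsilon<\epsilon_0$. They lie in a single lift of a tube, so (3) holds.

Next let $0\le i<n$. The endpoints are images under $\lambda_i$ of points of $P_i(U)\cup Q_iP_{i+1}(U)$. If $p$ is as in (c), Lemma \ref{chain} joins any two endpoints by a bounded chain in $E$, and (1) holds. Otherwise $U$ lies in strips $A_i(h)$ and $A_{i+1}(h')$. Since $L\epsilon<\epsilon_0$, the Margulis lemma gives $h'=h^{\pm1}$. Let $\gamma$ be the corresponding curve. By \eqref{runs}, both strips have width at most $C(m_i(\gamma)+1)$. So $P_i(U)\cup Q_iP_{i+1}(U)$ consists of marked points of $A_i(h)$ within $C(m_i(\gamma)+1)$ of each other. By Lemma \ref{offset} the segment has the form $[h^ay,h^by']$, and it lies within $C$ of $[h^ay,h^by]\cup h^b[y,y']$. The second piece is in $E$, and Lemma \ref{orbit} applied to the first gives (2).

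Finally let $i=n$. By Lemma \ref{skeleton}, any two endpoints are joined by a chain of at most two segments in $E$, so (1) holds. \eproof

\subsection{Proof of Theorem \ref{tubes}}
Let $\beta$ be a curve with $\ell(\beta)<\epsilon_0$ that is not thin at stage $0$. We claim that there is a universal $C_2$ such that
\begin{equation}\label{reach}
\min\left(R_\beta,d(E,\beta)\right)\le C_2(m(\beta)+1).
\end{equation}

Suppose that this fails. The convex hull of a subset of $\Hs$ lies within $C$ of the union of the segments joining its points, and every other tube is at distance at least $R_\beta$ from $\beta$. So if $C_2$ is large, Lemma \ref{jumps} shows that the convex hull of $\pi_i(U)\cup\pi_{i+1}(U)$ misses the preimage of $\beta$. In case (2) of the lemma we use the first bound if $\gamma=\beta$ and the second if $\gamma\ne\beta$.

Choose an equivariant, locally finite partition of unity $\{\chi_k\}$ on $\tilde S$, and choose points $p_k\in\operatorname{supp}\chi_k$ equivariantly. As $S$ is compact, we can make the supports so small that for every $p$ and $i$, the point $p$ and all the $p_k$ with $\chi_k(p)>0$ lie in one of these neighborhoods $U$. For $0\le i\le n$, let $G_i(p)$ be the radial projection to the hyperboloid of $\sum_k\chi_k(p)\pi_i(p_k)$, computed in the Minkowski model. Let $G_{-1}=\pi_{-1}$ and $G_{n+1}=\pi_{n+1}$. These maps are continuous and equivariant, and the segment $[G_i(p),G_{i+1}(p)]$ lies in one of the convex hulls above. The straight line homotopies therefore descend to a homotopy between $\pi_{-1}$ and $\pi_{n+1}$ as maps $S\to M-\beta$.

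The images of these two maps cover $\partial\cC$, so $\beta$ lies in the interior of $\cC$. Pushing out along normal rays, the maps are homotopic in $M-\beta$ to homeomorphisms onto the two components of $\partial\cC_1$. A ray that starts on $\beta$ and exits one end of $M$ can be chosen to cross one of these components once and to miss the other. So they are not homologous modulo $2$ in $M-\beta$. This contradiction proves \eqref{reach}.

Let $C_0=C_2+1$. By \eqref{reach},
$$(R_\beta-C_0)^+\le\left(R_\beta-1-d(E,\beta)\right)^++C_2\,m(\beta).$$
We sum over $\beta$, using the bound $R_{\max}$ for the at most $3g-3$ curves that are thin at stage $0$. By Lemma \ref{skeleton} and \eqref{runs},
$$\sum_\beta(R_\beta-C_0)^+\le D(E)+3C_2\,gn+3gR_{\max}\le CgT+C_X.$$
\eproof

This completes the proofs of Theorems \ref{main}, \ref{jacobian} and \ref{short}.

\section{Application to hyperconvexity}
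We finish with Theorem \ref{index}. By Royden's theorem the Teichm\"uller metric is the Kobayashi metric of $B_X$. Comparing it with the Kobayashi metric of an inscribed ball gives
\begin{equation}\label{kobayashi}
\delta(Y)\|\mu\|_T\le\|d\Phi(\mu)\|_2
\end{equation}
for every Beltrami differential $\mu$ on $Y$. For the upper bound on the index we will use the following estimate.

\begin{theorem}[McMullen, \cite{McM}]\label{pinch}
Let $\mu$ be a Beltrami differential with $\|\mu\|_\infty\le1$, supported where the injectivity radius of $Y$ is less than $l<1/2$. Then $\|d\Phi(\mu)\|_2\le C_X\left(l\log(1/l)\right)^2$.
\end{theorem}

{\bf Proof of Theorem \ref{index}:} Let $\alpha_0=2/(Ag)$. By Theorem \ref{main},
\begin{equation}\label{decay}
e^{-2T}\le C_X\,\delta(Y)^{\alpha_0}.
\end{equation}
By Krushkal's theorem \cite{Kru,Miy}, the function $u=\max(\log\tanh T,-1)$ is a continuous negative plurisubharmonic exhaustion of $B_X$. It satisfies $-u\le Ce^{-2T}$, so $\alpha(B_X)\ge\alpha_0$.

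Next let $w=1-\tanh T$, extended by zero outside $B_X$. By \eqref{decay} we have $w\le C_X\delta^{\alpha_0}$. By \eqref{kobayashi}, the local Lipschitz constant of $w$ on $B_X$ is at most $2w/\delta\le C_X\delta^{\alpha_0-1}$. Take $\phi\in B_X$, at distance $\delta$ from the boundary, and any $\phi'\in Q(X)$. If $\|\phi-\phi'\|_2\le\delta/2$ we use the Lipschitz bound. If not, each of the two points is outside $B_X$ or within $3\|\phi-\phi'\|_2$ of its boundary, and we use the bound on $w$. In both cases $|w(\phi)-w(\phi')|\le C_X\|\phi-\phi'\|_2^{\alpha_0}$.

For the upper bound, let $Y_t$ be the Teichm\"uller ray from $X$ that stretches the cylinder of a one-cylinder Jenkins--Strebel differential, so that its modulus is a constant multiple of $e^{2t}$. Let $q_t$ be the corresponding differential on $Y_t$. Let $\mu_t$ equal $\bar q_t/|q_t|$ on the middle third of the cylinder and zero elsewhere. Pairing with $q_t$ shows that $\|\mu_t\|_T\ge1/3$. On the support of $\mu_t$ the injectivity radius is at most $C_Xe^{-2t}$. So for large $t$, Theorem \ref{pinch} and \eqref{kobayashi} give
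$$\delta(Y_t)\le C_X\,t^2e^{-4t}.$$
Now let $u$ be any continuous negative plurisubharmonic function on $B_X$. Restrict it to the Teichm\"uller disk containing the ray, in which $Y_t$ is the point $\tanh t$. By the Hopf lemma, $-u(Y_t)$ is at least a positive multiple of $e^{-2t}$. Hence $-u\le\mbox{const}\cdot\delta^\alpha$ forces $\alpha\le1/2$. \eproof

\end{document}
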